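\documentclass[onecolumn,pre]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}
\title{Convergence of perturbation series for deformed dielectric disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perturbation series for the resonances of a deformed dielectric disk are
constructed to all orders, for both polarizations and without symmetry
assumptions, and their convergence is proved at short wavelengths. The accepted
criterion restricts the relative amplitude of a given deformation to
$(kR)^{-2}$. We show that, for any Lipschitz deformation, almost every refractive
index and almost all well confined modes, the series converge up to amplitude
$(kR)^{-3/2}$, apart from logarithms. For smooth deformations the same holds, at
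most indices, for each whispering gallery mode of fixed radial order. The exponent
$3/2$ is optimal for rough boundaries, where beyond it the first correction to
the wave function is no longer small. For the cut disk the allowed depth grows
from $(kR)^{-4/3}$ to $(kR)^{-6/5}$.
\end{abstract}
\maketitle

\section{Introduction}

A thin dielectric disk confines light by total internal reflection, and a small
change of its shape can strongly affect the lifetimes and emission of its modes.
In the effective index description the field obeys
\begin{equation}
\nabla\cdot(A\nabla\Psi)+k^2B\Psi=0,\qquad
(A,B)=\begin{cases}(1/\nu,\ n^2/\nu)&\text{inside},\\ (1,\ 1)&\text{outside},\end{cases}
\label{wave}
\end{equation}
with $\nu=1$ for TM and $\nu=n^2$ for TE polarization. Both $\Psi$ and $A$ times
its normal derivative are continuous. A resonance is a value of $k$ for which a
non-zero outgoing solution exists. We take the mean radius $R$ as the unit of
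length, write $x=kR$, and consider the boundary
\begin{equation}
r=1+\lambda f(\theta),\qquad f(\theta)=\sum_{q\neq0}f_q\ee^{\ri q\theta},
\end{equation}
where $f$ is real and Lipschitz. Taking $f_0=0$ loses nothing, since a mean value
is removed exactly by rescaling.

Dubertrand, Bogomolny, Djellali, Lebental and Schmit \cite{dbdls} expanded the TM
resonances of mirror symmetric cavities to second order in $\lambda$. Their
theory was extended to TE modes \cite{ge,badel}, to asymmetric shapes
\cite{asym}, to rough walls \cite{rough}, and to third order for TM modes
\cite{third}. These expansions are formal. Their range was estimated in
\cite{dbdls,badel} by comparing a bound on the coupling with the mean level
spacing, which gives
\begin{equation}
k^2\,\delta a\ll1,
\label{old}
\end{equation}
where $\delta a$ is the area in which the refractive index is changed. For a given
shape this means $\lambda\ll x^{-2}$. The theory has been found to work better
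than expected for some shapes \cite{badel}.

Analyticity at a fixed wave number follows from general theory \cite{kato}, with
a radius controlled by the distance to the nearest level. Domains of analyticity
with explicit dependence on $k$ are known for the solution operator
\cite{spence,hiptmair}. They have size $1/k$ without trapping and can be
exponentially small with it. Semiclassical methods \cite{zaitsev,white} reach
larger deformations but do not address convergence. To our knowledge, convergence
of the series for confined modes has not been proved even in the range
(\ref{old}).

This paper proves convergence in a range larger than (\ref{old}) by a power of
$x$. For most modes and most refractive indices it suffices that $|\lambda|\Xi$ be
smaller than a constant times $(\ln x)^{-2}$, where
\begin{equation}
\Xi^2\sim x^2\sum_q(x+|q|)\,|f_q|^2 ,
\end{equation}
provided the height is below the wavelength and the slope is small. For a given
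shape this means $\lambda\ll x^{-3/2}$, up to logarithms. The reason is that a
deformation of zero mean has no diagonal matrix elements at first order. It must
join two different levels, and we prove that two levels with a given difference
of angular momenta are rarely both close to the level under study.

Section~\ref{disk} describes the levels of the disk. Section~\ref{series}
constructs the series to all orders. The convergence theorem is stated and proved
in Section~\ref{applic}, and Section~\ref{examples} applies it to rough and cut
disks. The longer estimates are given in the Appendices.

\section{Levels of the dielectric disk}\label{disk}

The resonances of the disk with angular momentum $p$ are the zeros of
\begin{equation}
S_p(x)=\frac n\nu\frac{J_p'}{J_p}(nx)-\Lambda_p(x),\qquad
\Lambda_p(x)=\frac{H_p'}{H_p}(x),
\end{equation}
where $H_p=H_p^{(1)}$ and $S_{-p}=S_p$.

Fix an interval $I=[n_1,n_2]\subset(1,\infty)$ and a margin $0<\sigma<n_1-1$. We
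put $y=nx$ and study the window $K\le y\le2K$ for large $K$, with $\ell=\ln K$ and
$P=\lfloor12K\rfloor$. Small constants $c$, large constants $C$ and the constants
in $\lesssim$ and $\asymp$ depend only on $I$, $\sigma$ and the number $\mu$ of
(\ref{nonres}). In this Section $0\le p\le P$. Its estimates also hold in the
larger window $K/2\le y\le3K$, $n_1\le n\le n_2+1$.

For real $x$ write $\Lambda_p=-\kappa_p+\ri\gamma_p$, where $\kappa_p,\gamma_p>0$,
and put $\tau_p=|p^2/x^2-1|^{1/2}$, $\chi_p=(1-p^2/y^2)^{1/2}$. We use the
following consequences of the uniform asymptotics of Bessel functions
\cite{olver}, in which $C_0$ is a large constant:
\begin{align}
&\Lambda_p^2=p^2/x^2-1+O(K^{-2/3})&&\text{for all }p,\label{a0}\\
&\gamma_p\gtrsim\tau_p+K^{-1/3}&&\text{for }p\le x+2C_0K^{1/3},\label{a1}\\
&\kappa_p=\tau_p-\frac1{2x\tau_p^2}+O\Big(\frac1{K^2\tau_p^5}\Big),\quad
\gamma_p\lesssim\tau_p\ee^{-cK\tau_p^3}&&\text{for }p\ge x+C_0K^{1/3},\label{a2}\\
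&H_p^{(1,2)}(y)=\sqrt{\frac2{\pi y\chi_p}}\,\ee^{\pm\ri(\Phi_p-\pi/4)}
\Big[1+O\Big(\frac1{K\chi_p^3}\Big)\Big]&&\text{for }p\le y-C_0K^{1/3}.\label{a3}
\end{align}
Here $\Phi_p=y\chi_p-p\arccos(p/y)$. The expansions of $\kappa_p$ and
$H_p^{(1,2)}$ continue to complex discs of radii $cK\tau_p^2$ and $cK\chi_p^2$, so
they can be differentiated by Cauchy's formula.

With $u_p=S_p+\Lambda_p$, Bessel's equation gives
\begin{equation}
\Lambda_p'=-\Lambda_p^2-\frac{\Lambda_p}x-1+\frac{p^2}{x^2},\qquad
u_p'=-\nu u_p^2-\frac{u_p}x-\frac{n^2}\nu+\frac{p^2}{\nu x^2}.
\label{riccati}
\end{equation}
Hence $\Lambda_p$ is bounded in a strip $|\im x|\le c$, and there
\begin{equation}
|S_p'|\lesssim1+|S_p|^2 .
\label{lip}
\end{equation}
For real $x$ and $|\re S_p|\le1$ one gets $\re S_p'=-N_p+O(|\re S_p|)$, where
\begin{equation}
N_p=(\nu-1)\kappa_p^2+\gamma_p^2+\frac{n^2}\nu-1+\Big(1-\frac1\nu\Big)\frac{p^2}{x^2}>0 .
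\end{equation}
So $\re S_p$ vanishes exactly once between consecutive zeros of $J_p(y)$. We call
these points $y=Y_{pj}(n)$ the \emph{levels}, $j$ being the radial number. They
depend smoothly on $n$ and have three elementary properties.
\begin{itemize}
\item Levels with the same $p$ are at least $c$ apart, by (\ref{riccati}).
\item If $|S_p|<\delta\le c$, then $y$ is within $O(\delta)$ of a level $Y_{pj}$.
Indeed $\gamma_p\gtrsim1$ for $p<x/2$, and $N_p\asymp1$ for $p\ge x/2$.
\item If $p\ge y$, then $J_p'(y)/J_p(y)>0$, so $\re S_p\ge\kappa_p\gtrsim1$.
\end{itemize}

A mode $(m,j)$ is \emph{admissible} at the index $n\in I$ if
\begin{equation}
K\le Y_{mj}\le2K,\qquad m\ge(1+\sigma)Y_{mj}/n .
\end{equation}
The second condition keeps the angle of incidence above the critical angle by a
fixed margin. Then $\gamma_m$ is exponentially small. By Rouch\'e's theorem $S_m$
has a simple zero $x_0$ exponentially close to $Y_{mj}/n$, with
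$|S_m'(x_0)|\asymp1$. For each $n$ there are $\asymp K^2$ admissible modes, so
their mean spacing is of order $1/K$.

Small denominators are controlled by averaging over $n$, in the spirit of
\cite{sarnak}. For a given mode $(m,j)$, any $p\ne m$ and any $\delta>0$,
Appendix~\ref{motion} shows that
\begin{equation}
\mathrm{meas}\big\{n\in I:\ (m,j)\text{ admissible},\
|S_p(Y_{mj}/n)|<\delta\big\}\lesssim\frac{K\delta}{|m-p|}.
\label{one}
\end{equation}
Next let $L=C_1\sqrt K$ with a large constant $C_1$, and call $p$ \emph{interior}
at the point $(y,n)$ if $x+L\le p\le y-L$. For every pair $p\ne p'$ and all
$\delta,\delta'\le c$, Appendix~\ref{pairs} shows that, within the window,
\begin{equation}
\mathrm{area}\big\{(y,n):\ p,p'\text{ interior},\ |S_p|<\delta,\
|S_{p'}|<\delta'\big\}\lesssim K\delta\delta' .
\label{two}
\end{equation}
Thus two different denominators are small together no more often than if they
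were independent, even when $p'=p+1$.

\section{Perturbation treatment to all orders}\label{series}

The size of the deformation is measured by
\begin{equation}
\eta=K\|f\|_\infty+\|f'\|_\infty,\qquad
\Xi^2=K^2\sum_q(K+|q|)\,|f_q|^2 .
\end{equation}
Throughout this Section $\lambda$ is complex with $|\lambda|\eta\le c$, and $x$
lies in the strip $|\im x|\le c$ over the window.

\subsection{Coupling matrix}

We map the cavity onto the disk, as in the transformed field method
\cite{nicholls}, using a smoothing map of the kind used in \cite{lannes}. In the
layer $t=|r-1|<1/K$ put
\begin{equation}
\tilde f(r,\theta)=\frac{1-Kt}{2t}\int_{\theta-t}^{\theta+t}f(\theta')\,\rd\theta' ,
\end{equation}
and let $\tilde f=0$ elsewhere. On the layer we use the bilinear pairing
$\langle F,G\rangle=(K/2\pi)\int F\cdot G\,r\,\rd r\,\rd\theta$ and the corresponding
$L^2$ norm. The harmonics of $\tilde f$ are $(1-Kt)f_q\sin(qt)/(qt)$, and
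therefore
\begin{equation}
|\tilde f|+|\nabla\tilde f|\lesssim\eta,\qquad
\|\tilde f\|^2+\|\nabla\tilde f\|^2\lesssim\Xi^2/K .
\label{ext}
\end{equation}

Let $a_0(u,v)$ be $(2\pi K)^{-1}\int(A\nabla u\cdot\nabla v-x^2Buv)$ for the disk,
taken over $r<2$, together with the boundary term that imposes the outgoing
condition at $r=2$. Write $Du=(\partial_ru/K,\ \partial_\theta u/(Kr),\ u)$. The
substitution $r\mapsto r+\lambda\tilde f$ turns (\ref{wave}) into
$a_0(u,v)+\langle WDu,Dv\rangle=0$ for all $v$, where
\begin{equation}
W=\begin{pmatrix}
A\big(\frac\beta\alpha+\frac{\omega^2}{\alpha\beta}-1\big)&-A\omega/\beta&0\\
-A\omega/\beta&A\big(\frac\alpha\beta-1\big)&0\\
0&0&-\frac{x^2}{K^2}B(\alpha\beta-1)
\end{pmatrix},
\end{equation}
$\alpha=1+\lambda\partial_r\tilde f$, $\beta=1+\lambda\tilde f/r$ and
$\omega=\lambda\partial_\theta\tilde f/r$. This matrix is holomorphic in $\lambda$,
and $|W|\lesssim|\lambda|(|\tilde f|+|\nabla\tilde f|)$.

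Let $w_p(r)$ be the radial solution for the disk that equals $H_p(xr)/H_p(x)$ for
$r>1$, and put $e_p=D(w_p\ee^{\ri p\theta})$. Appendix~\ref{green} shows that
$|e_p|\lesssim1$ in the layer for $|p|\le P$. It also constructs an operator
$\mathcal G(x)$, holomorphic in $x$ and of norm $O(1)$, such that the solutions of
$a_0(u,v)=\langle F,Dv\rangle$ are exactly given by
\begin{equation}
Du=\mathcal GF+\sum_{|p|\le P}b_pe_p,\qquad
S_pb_p=\frac Kx\langle F,e_{-p}\rangle .
\label{split}
\end{equation}
At a pole of $S_p$ the second relation means $b_p=0$. For $r<1-1/K$ the harmonic
$p$ of $u$ is $b_pJ_p(nxr)/J_p(nx)$, so the $b_p$ are the interior amplitudes used
in \cite{dbdls}.

Now take $F=-WDu$. Since $\|W\mathcal G\|\le1/2$, we can solve for $F$ in terms of
$b$, and $u=0$ if and only if $b=0$. For real $\lambda$, the resonances are thus
exactly the values of $x$ at which the finite system
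\begin{equation}
S_pb_p=\sum_{|p'|\le P}T_{pp'}b_{p'},\qquad
T_{pp'}=-\frac Kx\big\langle e_{-p},(1+W\mathcal G)^{-1}We_{p'}\big\rangle
\label{system}
\end{equation}
has a non-zero solution. The matrix $T$ is holomorphic in $x$ and $\lambda$. Its
Taylor coefficients are obtained by expanding $W$ and the geometric series.

If $u$ and $v$ solve the disk equation in the layer, we integrate by parts on each
side of $r=1$. The part of $\langle WDu,Dv\rangle$ linear in $\lambda$ becomes
Hadamard's boundary integral
\begin{equation*}
\frac\lambda{2\pi K}\int f\,\Big[A\,\partial_\theta u\,\partial_\theta v
-A^{-1}(A\partial_ru)(A\partial_rv)-x^2Buv\Big]^{r=1-0}_{r=1+0}\rd\theta .
\end{equation*}
The rest of $W$ is pointwise quadratic in $\tilde f$ and $\nabla\tilde f$. Also
$(1+W\mathcal G)^{-1}W=W-W\mathcal G(1+W\mathcal G)^{-1}W$, and
$\|We_p\|^2\lesssim|\lambda|^2\Xi^2/K$ by (\ref{ext}). Hence, uniformly in $p$ and
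$p'$,
\begin{gather}
T_{pp'}=\lambda x\,M_{pp'}f_{p-p'}+O\big(|\lambda|^2\Xi^2/K\big),\label{T}\\
M_{pp'}=\frac{n^2}\nu-1+(\nu-1)\Lambda_p\Lambda_{p'}
+\Big(1-\frac1\nu\Big)\frac{pp'}{x^2}=O(1).\nonumber
\end{gather}
The first term reproduces the first order amplitudes of \cite{dbdls} for TM and of
\cite{badel} for TE polarization.

\subsection{Series for the resonances}\label{trace}

Let $K^{-1/2}\le\varepsilon\le1$ and $d=\varepsilon/(K\ell)$. At a real point
$(y,n)$ define
\begin{equation}
g_p=\frac1{\max\big(d,\min(1,|S_p|)\big)},\qquad
G_1=\sum_pg_p,\qquad
G_2=\Big(\sum_{p,p'}g_pg_{p'}|f_{p-p'}|^2\Big)^{1/2},
\end{equation}
with sums over $|p|,|p'|\le P$. Call an admissible mode \emph{isolated} if, at its
level, $|S_p|\ge d$ for all $|p|\le P$ with $|p|\neq m$. Consider such a mode, and
evaluate $g_p$, $G_1$, $G_2$ at its level. In particular $g_{\pm m}=1/d$.

Let $r_0=cd$ with $c$ small. By (\ref{lip}), $1/|S_p|\lesssim g_p$ for $|p|\ne m$
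in the whole disc $|x-x_0|\le r_0$. On its boundary the same holds for $p=\pm m$.
By (\ref{T}), the matrix $g_p^{1/2}T_{pp'}g_{p'}^{1/2}$ has Hilbert--Schmidt norm
at most a constant times
\begin{equation}
\vartheta=|\lambda|KG_2+|\lambda|^2\Xi^2G_1/K .
\label{theta}
\end{equation}
Suppose that $\vartheta\le c$ for $|\lambda|<\rho$. Then $S^{-1/2}TS^{-1/2}$ has
Hilbert--Schmidt norm at most $1/2$ on the circle $|x-x_0|=r_0$. The function
\begin{equation}
S_m(x)^2\det(1-S^{-1}T)
\label{det}
\end{equation}
is holomorphic in the disc and does not vanish on the circle. Its number of zeros
is therefore the same as at $\lambda=0$, namely two. Denote them by $x_\pm$.
Expanding $\ln\det$ in the argument principle and integrating by parts, we obtain
for $a=1,2$
\begin{equation}
(x_+-x_0)^a+(x_--x_0)^a=a\sum_{l=1}^\infty\frac1l\,
\mathop{\rm Res}_{x=x_0}\Big[(x-x_0)^{a-1}\,\mathrm{Tr}\,(S^{-1}T)^l\Big].
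\label{all}
\end{equation}
This is the perturbation series to all orders, in the trace form familiar from
\cite{kato}. Since $T=O(\lambda)$, only the terms with $l\le N$ contribute at order
$\lambda^N$.

Both sides of (\ref{all}) are holomorphic for $|\lambda|<\rho$. So are
$\bar x=(x_++x_-)/2$ and $(x_+-x_-)^2$, and these determine the doublet even at an
exceptional point. If $f$ is even, $T$ commutes with $p\to-p$. The argument then
applies to each parity separately, and $x_+$ and $x_-$ are themselves holomorphic.

For the wave function, let $b_\perp$ collect the $b_p$ with $|p|\ne m$, and let
$b_\parallel=(b_m,b_{-m})$. Equation (\ref{system}) gives
$\|g^{-1/2}b_\perp\|\lesssim\vartheta\|g^{-1/2}b\|$. Since
$g_p\le g_{\pm m}=1/d$, it follows that
\begin{equation}
\|b_\perp\|\lesssim\vartheta\,\|b_\parallel\| .
\label{amp}
\end{equation}
For even $f$ and the normalization $b_m=1$, the amplitudes are holomorphic in
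$\lambda$, being given by a convergent geometric series evaluated at
$x_\pm(\lambda)$.

\section{Applicability of the series}\label{applic}

We say that an admissible mode is \emph{regular with parameter $Z$} if the
following three statements hold with
\begin{equation}
\rho=c\,\min\Big(\frac1\eta,\ \frac{\varepsilon^3}{Z\ell^2}\Big).
\label{rho}
\end{equation}
\begin{enumerate}
\item For real $|\lambda|<\rho$ the cavity has exactly two resonances within $r_0$
of $x_0$, counted as zeros of (\ref{det}). The power series of $\bar x$ and
$(x_+-x_-)^2$ given by (\ref{all}) converge for $|\lambda|<\rho$. If $f$ is even,
so do those of $x_\pm$ and of the amplitudes.
\item Truncation after order $N$ changes $\bar x$, and each of $x_\pm$ if $f$ is
even, by at most
\begin{equation}
r_0\,\frac{(|\lambda|/\rho)^{N+1}}{1-|\lambda|/\rho}.
\label{error}
\end{equation}
For $(x_+-x_-)^2$ the same bound holds with $4r_0^2$ in place of $r_0$.
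\item The admixture of other angular momenta obeys
$\|b_\perp\|\le(|\lambda|/\rho)\|b_\parallel\|$.
\end{enumerate}
Fix $0<\mu\le1$. A mode is called \emph{non-resonant} if, at some $n\in I$ where
it is admissible,
\begin{equation}
\Big|\frac m{Y_{mj}}-\cos\frac{\pi r}q\Big|\ge\frac\mu{q^3}
\qquad\text{for all integers }1\le r<q\le K^{1/14}.
\label{nonres}
\end{equation}
This says that its rays stay away from short periodic orbits.

\medskip\noindent\textbf{Theorem.} \emph{Let $K$ be large and
$K^{-1/2}\le\varepsilon\le1$. For both polarizations and every Lipschitz $f$ of
zero mean the following hold.}
\begin{itemize}
\item[(a)] \emph{Each mode is regular with $Z=\Xi+K^2\sup_q|f_q|$ at all $n\in I$
where it is admissible, outside a set of measure at most $C\varepsilon$.}
\item[(b)] \emph{Each non-resonant mode is regular with
$Z=K^{3/2}\sum_q|q|^7|f_q|$ at all $n\in I$ where it is admissible, outside a set
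of measure at most $C\varepsilon$.}
\item[(c)] \emph{The fraction of admissible modes that are not regular with
$Z=\Xi$, averaged over $n\in I$, is at most $C\varepsilon$.}
\end{itemize}

\subsection{Proof}

In all three cases $Z\gtrsim\Xi$. We show that, outside the exceptional sets, the
mode is isolated and
\begin{equation}
G_1\lesssim K\ell^2/\varepsilon,\qquad KG_2\lesssim Z\ell^2/\varepsilon^3 .
\label{goal}
\end{equation}
Then (\ref{theta}) gives $\vartheta\lesssim|\lambda|Z\ell^2/\varepsilon^3$ for
$|\lambda|<\rho$. Statements 1 and 3 follow from Section~\ref{trace}, and statement
2 is Cauchy's inequality.

Summing (\ref{one}) over $p$ with $\delta=d$ shows that a given mode fails to be
isolated on a set of measure $\lesssim dK\ell=\varepsilon$. Integrating
(\ref{one}) over $\delta$ gives, along the level $Y_{mj}(n)$,
\begin{equation}
\int g_p\,\rd n\lesssim\frac{K\ell}{|m-|p||}\qquad(|p|\ne m).
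\label{mean}
\end{equation}
Markov's inequality now yields the bound on $G_1$ outside a set of measure
$O(\varepsilon)$. Since $G_2\le G_1\sup_q|f_q|$, part (a) is proved. For part (b),
Appendix~\ref{smooth} shows that
\begin{equation}
\int G_2\,\rd n\lesssim\varepsilon^{-1}\sqrt K\,\ell^2\sum_q|q|^7|f_q|,
\label{smoothbound}
\end{equation}
and Markov's inequality applies again.

For part (c) we first average $G_2$ over all points $(y,n)$ of the window, whether
or not they are levels. Denote this average by an overbar, and put
$\|f\|^2=\sum|f_q|^2$. By the properties listed in Section~\ref{disk}, the set
$|S_p|<\delta$ has measure $O(\delta)$ in each unit interval of $y$. On such an
interval
\begin{equation}
\int g_p\,\rd y\lesssim\ell,\qquad\int g_p^2\,\rd y\lesssim1/d .
\label{unit}
\end{equation}
At each point we sort the $p$ by the value of $|p|$. Besides the interior ones,
there are $O(\sqrt K)$ \emph{marginal} ones, with $||p|-x|<L$ or $y-L<|p|<y$. We
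call the others \emph{remote}. The sum $G_2^2$ is bounded by three contributions.

\emph{Both momenta interior.} If $|p|\ne|p'|$, a dyadic decomposition of $|S_p|$
and $|S_{p'}|$ together with (\ref{two}) and (\ref{unit}) bounds the average of
$g_pg_{p'}$ over this set by $C\ell^2$. Each difference $p-p'$ occurs $O(K)$ times,
so these terms have average $\lesssim K\ell^2\|f\|^2$. The terms $p'=p$ vanish
because $f_0=0$. The terms $p'=-p$ have average
$\lesssim\sum_p|f_{2p}|^2/d\le\|f\|^2/d$.

\emph{One momentum remote.} For remote $p$ we have $g_p\lesssim1+1/\tau_p$, by
(\ref{a1}) and the last property in Section~\ref{disk}. This weight changes by a
bounded factor on a unit interval of $y$, and its average is $O(1)$. By
(\ref{unit}) these terms have average $\lesssim K\ell\|f\|^2$.

\emph{One momentum marginal.} These terms are at most $2X_1X_2$, where
$X_1=\sum g_p$ and $X_2=\sum\sum_{p'}|f_{p-p'}|^2g_{p'}$, with $p$ running over the
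marginal values. On a unit interval of $y$ only $O(\sqrt K)$ values of $p$ are ever
marginal. Hence $\overline{X_1}\lesssim\sqrt K\ell$ and
$\overline{X_2}\lesssim\sqrt K\ell\|f\|^2$, and the average of $(X_1X_2)^{1/2}$ is
$\lesssim\sqrt K\ell\|f\|$.

Taking square roots and adding, we obtain
\begin{equation}
\overline{G_2}\lesssim\varepsilon^{-1/2}\sqrt K\,\ell\,\|f\| .
\label{average}
\end{equation}

It remains to pass from arbitrary points to levels. This would seem to require
triple correlations, but isolation makes them unnecessary. At fixed $n$ the
isolated levels are at least $cd$ apart, by (\ref{lip}). For the same reason each
$g_p$ changes by a bounded factor over a distance $d$. So the sum of $G_2$ over
isolated levels is at most $Cd^{-1}\int G_2\,\rd y$, and (\ref{average}) gives
\begin{equation}
\int_I\rd n\sum_{\rm isolated}G_2\lesssim
K^2\,\varepsilon^{-3/2}\sqrt K\,\ell^2\|f\| .
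\end{equation}
Since $K^{3/2}\|f\|\le\Xi$, Markov's inequality shows that the second bound in
(\ref{goal}) fails for $O(\varepsilon K^2)$ isolated modes on average. Only
$O(K^2)$ modes are admissible for some $n\in I$. So the failures of isolation and
of the bound on $G_1$ also contribute $O(\varepsilon K^2)$. This completes the
proof.

\subsection{Consequences}

\emph{A fixed Lipschitz shape.} Here $\Xi=O(K^{3/2})$ and $\eta=O(K)$. Apply part
(c) with $K=2^i$ and $\varepsilon=\ell^{-2}$. The averaged exceptional fractions
are summable in $i$, so for almost every $n$ the fractions tend to zero. Thus, for
almost every $n$, the radius of convergence satisfies
\begin{equation}
\rho\ge|x_0|^{-3/2}(\ln|x_0|)^{-9}
\end{equation}
for all modes with margin $\sigma$, except a set of density zero.

\emph{Whispering gallery modes.} Fix $j$ and take $K=m\to\infty$. Then
$Y_{mj}=m+O(m^{1/3})$, and the mode is admissible throughout $I$. It satisfies
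(\ref{nonres}) with $\mu=1$, because $1-\cos(\pi/q)\ge2/q^2$. For a smooth shape,
such as the lima\c con or the quadrupole, part (b) gives
\begin{equation}
\rho\ge c_f\,\varepsilon^3m^{-3/2}(\ln m)^{-2}
\end{equation}
for all $n\in I$ outside a set of measure $C\varepsilon$.

\emph{Comparison with the area criterion.} We have
$\delta a\asymp|\lambda|\,\|f\|_{L^1}$. Also
\begin{equation}
\sum_q|q||f_q|^2\asymp\iint\frac{|f(\theta)-f(\theta')|^2}
{|\ee^{\ri\theta}-\ee^{\ri\theta'}|^2}\,\rd\theta\,\rd\theta'
\lesssim\|f'\|_\infty\|f\|_{L^1}.
\label{half}
\end{equation}
To see the inequality, assume by symmetry that $|f(\theta)|\ge|f(\theta')|$, bound
the integrand by $C\min(\|f'\|_\infty^2,\ f(\theta)^2/|\theta-\theta'|^2)$, and
integrate over $\theta'$. It follows that
\begin{equation}
|\lambda|K^2\sup_q|f_q|\lesssim K^2\delta a,\qquad
|\lambda|^2\Xi^2\lesssim|\lambda|\eta\;K^2\delta a .
\end{equation}
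Up to logarithms, part (a) therefore proves (\ref{old}) for each individual mode
at most indices, when $|\lambda|\eta$ is small. Part (c) replaces $K^2\delta a$ by
its product with the small number $|\lambda|\eta$.

\section{Rough disk and cut disk}\label{examples}

\subsection{Rough disk}

Roughness on the scale of the wavelength shows that the exponent $3/2$ is optimal.
The comparison of coupling and spacing used here is familiar from rough billiards
\cite{frahm}. Let $Q=\lfloor K/n_2\rfloor$ and
\begin{equation}
f(\theta)=Q^{-1/2}\sum_{q=1}^Qs_q\cos q\theta ,
\end{equation}
where the signs $s_q=\pm1$ are those of Rudin and Shapiro, so that
$\|f\|_\infty\le5$ \cite{rudin}. By Bernstein's inequality $\eta\lesssim K$. Both
$\Xi$ and $K^2\sup|f_q|$ are of order $K^{3/2}$. Part (a) thus gives
$\rho\gtrsim\varepsilon^3K^{-3/2}\ell^{-2}$ for every mode, at most indices.

Conversely, fix any $n\in I$. Divide the admissible modes into $O(1)$ classes, with
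$m$ varying by less than $Q$ in each. All but $O(\varepsilon K^2)$ modes have
another level of their class within $1/(\varepsilon K)$. Its momentum $p$ differs
from $m$, and $|S_p(x_0)|\lesssim1/(\varepsilon K)$. Since $p,m>Q$ we have
$f_{p+m}=0$. Since both modes are well confined, $|M_{pm}|\asymp1$. With $b_m=1$,
the first order term of $b_p$ is then
\begin{equation}
\Big|\frac{\lambda x_0M_{pm}f_{p-m}}{S_p(x_0)}\Big|
\gtrsim\varepsilon|\lambda|K^{3/2}.
\end{equation}
For $|\lambda|\ge C/(\varepsilon K^{3/2})$ it exceeds the unperturbed amplitude.
So statement 3 fails for most modes with any larger $\rho$, and the power of $K$
in $\Xi$ cannot be lowered. Smallness of this first order term is also the
definition of applicability used in \cite{dbdls,badel}.

\subsection{Cut disk}

A straight cut of depth $\Delta\ll1$ changes the radius by
$h(\theta)=(1-\Delta)/\cos\theta-1$ for $|\theta|<\arccos(1-\Delta)$. We remove the
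mean $h_0$ by taking $f=(h-h_0)/(1+h_0)$, and put $\lambda=1$. Then
\begin{equation}
\|f\|_\infty\asymp\Delta,\quad\|f'\|_\infty\asymp\Delta^{1/2},\quad
\|f\|_{L^1}\asymp\Delta^{3/2},\quad\|f\|^2\asymp\Delta^{5/2}.
\end{equation}
By (\ref{half}), $\Xi^2\lesssim K^3\Delta^{5/2}+K^2\Delta^2$. Criterion (\ref{old})
allows $\Delta\ll K^{-4/3}$. For fixed $\varepsilon$, part (a) gives $\rho\ge2$ for
each mode, at most indices, when $\Delta\le c_\varepsilon(K\ell)^{-4/3}$. Part (c)
gives $\rho\ge2$, for all but an average fraction $C\varepsilon$ of the modes, in
the larger range
\begin{equation}
\Delta\le c_\varepsilon K^{-6/5}\ell^{-8/5}.
\end{equation}
In this range the error after order $N$ is at most $2^{-N}r_0$, where $r_0$ is
below the mean level spacing.

\section{Conclusion}

The resonances of a deformed dielectric disk are given to all orders by the trace
formula (\ref{all}), for both polarizations and for boundaries with corners and
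without symmetry. For typical modes the series converge up to deformations of
order $(kR)^{-3/2}$, apart from logarithms, with the remainder bound
(\ref{error}). This exceeds the area criterion by a factor $(kR)^{1/2}$.

The results are asymptotic in $kR$ and the constants have not been computed. They
exclude a small set of refractive indices and so do not cover a prescribed value
of $n$. The bound (\ref{error}) is absolute, so a high order may be needed to
resolve an exponentially small width. Optimality is proved for the wave function
of a rough disk. We have not proved that the frequency series diverges beyond
$(kR)^{-3/2}$, and for a particular smooth shape its radius may be larger.

\appendix

\section{Motion of the levels}\label{motion}

Let $V=\rd Y_{pj}/\rd n$. At a level, $\partial_y\re S_p=-N_p/n$. At fixed $y$,
$\partial_n\re S_p=(\mp\kappa_p-x\kappa_p')/n$, with the upper sign for TM. Hence,
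exactly,
\begin{equation}
V=(\mp\kappa_p-x\kappa_p')/N_p .
\end{equation}
For $p\ge x+C_0K^{1/3}$ we insert (\ref{a2}). With $\tau=\tau_p$, this gives
\begin{gather}
V=v(\tau)+v_1(\tau)/x+O(K^{-2}\tau^{-7}),\label{V}\\
v_{\rm TM}=\frac1{(n^2-1)\tau},\qquad
v_{\rm TE}=\frac{n^2}{(n^2-1)\tau}\,\frac{1+2\tau^2}{1+(n^2+1)\tau^2},\nonumber
\end{gather}
where $v_1$ is rational, $v_1=O(\tau^{-4})$ and $v_1'=O(\tau^{-5})$. Levels have
$p<y$, so $\tau$ is bounded. In both polarizations $v\asymp1/\tau$ and
$-v'\asymp1/\tau^2$. Two facts follow.

First, $V\asymp1/\tau\lesssim K^{1/3}$ if $C_0$ is large. Along a level, $y$
therefore increases with $n$, while $\rd x/\rd n\asymp-K$. The condition
$p\ge x+C_0K^{1/3}$ persists as $n$ grows, and so does the condition of being
interior. The total displacement of the level is
$\int V\rd n\lesssim\int\rd x/(K\tau)=O(1)$.

Second, consider levels of $p<p'$ within a small constant $c_0$ of each other, with
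$p\ge x+L/2$. Their values of $\tau^2$ differ by $\asymp(p'-p)/K$. The leading
term of (\ref{V}) gives a velocity difference $\gtrsim1/(K\tau_p^3)$. The other
terms are relatively $O(1/(K\tau_p^4))=O(C_1^{-2})$. For large $C_1$ we get
\begin{equation}
V_p-V_{p'}\asymp\mathcal B(x):=\frac1{\tau_p}-\frac1{\tau_{p'}}
\gtrsim\frac{p'-p}K .
\label{trans}
\end{equation}
The function $\mathcal B$ increases with $x$, because
$\partial_x(1/\tau_p)=p^2(p^2-x^2)^{-3/2}$ decreases with $p$. Hence $\mathcal B$
decreases with $n$ along a level.

We now prove (\ref{one}), where we may assume $\delta\le c$. The mode $(m,j)$ is
admissible on an interval of $n$. On the part where $p<x+2C_0K^{1/3}$, the bound
$|S_p|<\delta$ implies $\tau_p\lesssim\delta$ by (\ref{a1}). Since
$\rd x/\rd n\asymp-K$, this occurs on a set of measure $O(\delta^2)$.

The remaining part is an interval. There $|S_p|<\delta$ implies
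$|Y_{pj'}-Y_{mj}|\lesssim\delta$ for some $j'$. Only $O(1)$ values of $j'$ occur,
because the levels move by $O(1)$ and those of $p$ are at least $c$ apart. Whenever
$|Y_{pj'}-Y_{mj}|\le c_0$, its derivative has a fixed sign and size
$\gtrsim|m-p|/K$. This follows from (\ref{trans}) if $p\ge x+L$, and from
$V_p\gtrsim K^{1/4}\gg V_m$ otherwise. Each $j'$ thus contributes a measure
$\lesssim K\delta/|m-p|$.

\section{Green function in the layer}\label{green}

We solve $a_0(u,v)=\langle F,Dv\rangle$ for each angular harmonic $p$.

For $|p|>P$ we have $p^2/r^2\ge4n^2|x|^2$ on $r<2$. At $z=2x$, Debye's expansion
\cite{olver} gives $-zH_p'(z)/H_p(z)=(p^2-z^2)^{1/2}(1+O(1/|p|))$, which has
positive real part. So $\re a_0(u,\bar u)\gtrsim\|Du\|^2$ and the form is coercive.
By the Lax--Milgram lemma there is a unique solution, with
$\|Du\|\lesssim\|F\|$. We define $\mathcal GF=Du$ on these harmonics.

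For $|p|\le P$ introduce the flux $\pi_u=r(Au'/K-F_1)$. The equation becomes
\begin{equation}
u'=\frac KA\Big(\frac{\pi_u}r+F_1\Big),\qquad
\pi_u'=\frac rK\Big(\frac{Ap^2}{r^2}-x^2B\Big)u+\ri pF_2-KrF_3 .
\end{equation}
Its coefficients are $O(K)$ and the layer has width $2/K$. By Gronwall's
inequality, $(u,\pi_u)$ is bounded in the layer by a constant times the sum of
$\|F\|$ and its size at any one point.

Take the homogeneous solutions $w_p$ and $z_p$ with $(w_p,Aw_p')=(1,x\Lambda_p)$
and $(z_p,Az_p')=(0,x)$ at $r=1$. Both are $O(1)$ in the layer, together with their
fluxes, so $|e_p|\lesssim1$. The solution regular at the origin is $w_p+S_pz_p$, or
$z_p$ at a pole of $S_p$.

Let $u^0$ be the solution with source $F$ and zero data at $r=1+1/K$. Every
outgoing solution has the form $u=u^0+a_pw_p$. For a homogeneous solution $v$, the
Wronskian $\pi_uv-\pi_vu$ changes across the layer by
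$-\langle F,D(v\ee^{-\ri p\theta})\rangle$. The Wronskian of $w_p$ and $z_p$ is
$-x/K$. Taking $v=z_p$ and then $v=w_p$, we find that at the inner edge $u$ has the
data of
\begin{equation*}
b_pw_p+\frac Kx\langle F,e_{-p}\rangle z_p,\qquad
b_p=a_p-\frac Kx\big\langle F,D(z_p\ee^{-\ri p\theta})\big\rangle .
\end{equation*}
Regularity at the origin is therefore the second relation in (\ref{split}). The
first relation holds with $\mathcal GF=D\big[(u^0+(a_p-b_p)w_p)\ee^{\ri p\theta}\big]$
on this harmonic. This expression is linear in $F$, holomorphic in $x$ and bounded
uniformly in $p$.

\section{Two small denominators}\label{pairs}

Let $p<p'$ and $q=p'-p$. Let $\mathcal N(\delta)$ be the integral over $n\in I$ of
the number of pairs $(j,j')$ with $|Y_{pj}-Y_{p'j'}|<\delta$. We count only pairs
in the window at which $p$ and $p'$ are interior. Shifts of these boundaries by
$O(1)$ are immaterial below. The area in (\ref{two}) is at most
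$C\min(\delta,\delta')\,\mathcal N(C\max(\delta,\delta'))$. So it suffices to prove
\begin{equation}
\mathcal N(\delta)\lesssim K\delta\qquad(\delta\le c).
\label{N}
\end{equation}

We first count at fixed $n$. Write $H_p(y)=\mathcal M\ee^{\ri\Theta}$, so that
$J_p=\mathcal M\cos\Theta$. The levels are the points where
\begin{equation}
\varphi_p:=\Theta-\arctan\frac{\mathcal M'/\mathcal M+\nu\kappa_p/n}{\Theta'}
\in\pi\mathbb Z .
\end{equation}
For interior $p$ we have $\chi_p^2+\tau_p^2\asymp1$, and (\ref{a2}), (\ref{a3})
give
\begin{equation}
\varphi_p=\Phi_p-\frac\pi4-\arctan\frac{\nu\tau_p}{n\chi_p}
+O\Big(\frac1{K\chi_p^3}+\frac1{K\tau_p^2}\Big).
\end{equation}
This holds in a complex disc of radius $cK\min(\chi_p^2,\tau_p^2)$. The derivative
of the remainder in $y$ is thus $O(K^{-2}\chi_p^{-5}+K^{-2}\tau_p^{-4})$. In
particular $\partial_y\varphi_p=O(1)$.

We have $-\partial_p\partial_y\Phi_p\asymp1/(K\chi_p)$. The mixed derivative of the
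arctangent is $O(K^{-2}\chi_p^{-3}+K^{-2}\tau_p^{-3})$, which is negligible in
comparison. The explicit terms therefore contribute
$\gtrsim q/K+1/(K\chi_{p'})$ to the derivative of $\psi=\varphi_p-\varphi_{p'}$.
The remainders are smaller by a factor $O(C_1^{-2})$, because
$K\chi_{p'}^4\gtrsim C_1^2$ and $K\tau_p^4\gtrsim C_1^2$. Since also
$|\partial_p\Phi_p|\le\pi/2$, we obtain
\begin{equation}
\partial_y\psi\gtrsim q/K,\qquad|\psi|\lesssim q .
\end{equation}
If $|Y_{pj}-Y_{p'j'}|<\delta$, then $\psi(Y_{pj})$ is within $O(\delta)$ of
$\pi\mathbb Z$. This confines $Y_{pj}$ to $O(q)$ intervals of length
$O(K\delta/q)$. At each $n$ the number of pairs is therefore
\begin{equation}
O(q+K\delta).
\label{fixed}
\end{equation}
This proves (\ref{N}) for $\delta\ge\delta_0/2$, where $\delta_0=cq/K$ with $c$
small.

For $\delta<\delta_0/2$ we use the motion of the levels. By (\ref{trans}), a given
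pair is counted on a single interval of $n$. Let $n_*$ be its right end, and let
$\mathcal B_*$ be the value of $\mathcal B$ there. Before $n_*$ the relative
velocity is $\gtrsim\mathcal B_*$, so the interval has length
$\lesssim\delta/\mathcal B_*$. After $n_*$ the relative velocity is
$\lesssim\mathcal B_*$, so the pair stays within $\delta_0$ on a further interval
of length $c\delta_0/\mathcal B_*$. This length is at most one, because
$\mathcal B_*\gtrsim q/K$. Summing over pairs and applying (\ref{fixed}) at
distance $\delta_0$ on $[n_1,n_2+1]$, we get
\begin{equation}
\mathcal N(\delta)\lesssim\frac\delta{\delta_0}(q+K\delta_0)\lesssim K\delta .
\end{equation}

\section{Non-resonant modes}\label{smooth}

Let $1\le q\le K^{1/14}$ and $p\ge0$. We first show that $S_p$ and $S_{p+q}$ can
both be small only near a periodic orbit. Suppose that $|S_p|,|S_{p+q}|\le c$. Then
$s=p/y<1$, and
\begin{equation}
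\xi_p:=\frac{J_{p+1}(y)}{J_p(y)}=s-\frac\nu n(S_p+\Lambda_p)=O(1).
\end{equation}
The ratios $t_i=J_{p+i}(y)/J_p(y)$ obey $t_{i+1}=(2s+2i/y)t_i-t_{i-1}$. The
Chebyshev polynomials of the second kind satisfy $|U_i(s)|\le i+1$. Variation of
constants then gives, for $i\le q+1$,
\begin{equation}
t_i=\xi_pU_{i-1}(s)-U_{i-2}(s)+O(q^4/K)=O(q).
\end{equation}
Using $U_q+U_{q-2}=2sU_{q-1}$, we find
\begin{equation}
(\xi_{p+q}-\xi_p)t_q=t_{q+1}-\xi_pt_q
=-\big[(\xi_p-s)^2+1-s^2\big]U_{q-1}(s)+O(q^4/K).
\end{equation}
The square bracket is $\gtrsim1$. Indeed, either $s$ is bounded away from one, or
$\kappa_p\gtrsim1$ and hence $|\xi_p-s|\gtrsim1$.

The recurrence for Hankel functions gives
\begin{equation}
\Lambda_{p+1}-\Lambda_p=\Big(\Lambda_p^2+1-\frac{p^2}{x^2}\Big)
\frac{H_p}{H_{p+1}}-\frac1x .
\end{equation}
This is $O(K^{-2/3})$, by (\ref{a0}) and because $|H_p(x)|$ increases with $p$.
Altogether,
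\begin{equation}
|U_{q-1}(s)|\lesssim q\big(|S_p|+|S_{p+q}|\big)+o(K^{-1/2}).
\label{cheb}
\end{equation}

Now follow the level of a non-resonant mode. It stays within $O(1)$ of the value
$y_0$ at which (\ref{nonres}) holds. Let $\Delta_p$ be the smaller of one and the
distance from $p/y_0$ to the zeros $\cos(\pi r/q)$ of $U_{q-1}$. The formula
$U_{q-1}(\cos\phi)=\sin q\phi/\sin\phi$ shows that
$|U_{q-1}(s)|\ge c\Delta_p-O(1/K)$. By (\ref{cheb}),
\begin{equation}
g_pg_{p+q}\lesssim\frac q{\Delta_p}(g_p+g_{p+q})
\qquad\text{if }\Delta_p\ge K^{-1/2}.
\end{equation}
This is also true when $|S_p|$ or $|S_{p+q}|$ exceeds $c$.

We integrate over $n$, using (\ref{mean}) and $g_m=K\ell/\varepsilon$, and sum over
these $p$. If $|p-m|\le\mu Kq^{-3}/2$, then $\Delta_p\gtrsim q^{-3}$ by
(\ref{nonres}), and such terms contribute $\lesssim q^4K\ell^2/\varepsilon$. For
the other terms, $\int(g_p+g_{p+q})\rd n\lesssim q^3\ell$ and
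$\sum1/\Delta_p\lesssim qK\ell$, so they contribute $\lesssim q^5K\ell^2$.

There remain $O(q\sqrt K)$ values of $p$ with $\Delta_p<K^{-1/2}$, and all have
$|p-m|\gtrsim Kq^{-3}$. Their contribution to $\sum_pg_pg_{p+q}$ is at most $X^2$,
where $X=\sum(g_p+g_{p+q})$ is taken over these values. By (\ref{mean}),
$\int X\rd n\lesssim q^4\sqrt K\ell$.

Negative momenta are treated by symmetry. Pairs of opposite signs have $|p|\le q$
and $g_pg_{p+q}=O(1)$. Hence
\begin{equation}
\int\Big(\sum_pg_pg_{p+q}\Big)^{1/2}\rd n\lesssim\varepsilon^{-1/2}q^4\sqrt K\,\ell .
\end{equation}
For $q>K^{1/14}$ the left side is at most
$\int G_1\rd n\lesssim K\ell^2/\varepsilon\le q^7\sqrt K\ell^2/\varepsilon$.
Finally $G_2\le\sum_q|f_q|\big(\sum_pg_pg_{p+q}\big)^{1/2}$, which proves
(\ref{smoothbound}).

\begin{thebibliography}{99}
\bibitem{dbdls} R. Dubertrand, E. Bogomolny, N. Djellali, M. Lebental, and
C. Schmit, Phys. Rev. A \textbf{77}, 013804 (2008); arXiv:0708.3918.
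\bibitem{ge} L. Ge, Q. Song, B. Redding, and H. Cao, Phys. Rev. A \textbf{87},
023833 (2013).
\bibitem{badel} M. Badel and J. Wiersig, \emph{Corrected perturbation theory for
transverse-electric whispering-gallery modes in deformed microdisks},
arXiv:1811.11631.
\bibitem{asym} J. Kullig and J. Wiersig, Phys. Rev. A \textbf{94}, 043850 (2016).
\bibitem{rough} J. Wiersig and J. Kullig, Phys. Rev. A \textbf{95}, 053815 (2017).
\bibitem{third} J. Kullig and J. Wiersig, \emph{Weakly deformed optical microdisks:
A third-order perturbation theory for transverse-magnetic modes}, J. Phys. Commun.
\textbf{4} (2020).
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer,
Berlin, 1966), Chaps. II and VII.
\bibitem{spence} E. A. Spence and J. Wunsch, \emph{Wavenumber-explicit parametric
holomorphy of Helmholtz solutions in the context of uncertainty quantification},
arXiv:2203.10270.
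\bibitem{hiptmair} R. Hiptmair, C. Schwab, and E. A. Spence,
\emph{Frequency-explicit shape holomorphy in uncertainty quantification for
acoustic scattering}, arXiv:2408.01194.
\bibitem{zaitsev} O. Zaitsev, \emph{Semiclassical surface of section perturbation
theory}, arXiv:nlin/0101002.
\bibitem{white} M. M. White and S. C. Creagh, \emph{Quality factors of deformed
dielectric cavities}, arXiv:1203.5260.
\bibitem{olver} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic
Press, New York, 1974), Chaps. 10 and 11; \emph{NIST Handbook of Mathematical
Functions} (Cambridge University Press, 2010), Secs. 10.18--10.20 and 10.41.
\bibitem{sarnak} P. Sarnak, \emph{Values at integers of binary quadratic forms},
CMS Conf. Proc. \textbf{21}, 181 (1997).
\bibitem{nicholls} D. P. Nicholls and F. Reitich, Proc. R. Soc. Edinburgh A
\textbf{131}, 1411 (2001).
\bibitem{lannes} D. Lannes, J. Amer. Math. Soc. \textbf{18}, 605 (2005).
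\bibitem{frahm} K. M. Frahm and D. L. Shepelyansky, Phys. Rev. Lett. \textbf{78},
1440 (1997).
\bibitem{rudin} W. Rudin, Proc. Amer. Math. Soc. \textbf{10}, 855 (1959).
\end{thebibliography}

\end{document}
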